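\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumptions}{Assumptions}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\lb}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\blb}{{\boldsymbol\theta}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hGa}{\widehat{\Gamma}}

\begin{document}

\title[A.C. spectrum on tree-strips via holomorphic test functions]
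{Absolutely continuous spectrum on tree-strips of finite cone type via holomorphic test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Sadel's theorem that weakly disordered Schr\"odinger operators on tree-strips of finite cone type have purely absolutely continuous spectrum, with a continuous averaged density, near an explicit set of energies. The law of the Green's matrix is tested against holomorphic functions. Cauchy's estimate, Montel's theorem and the Fredholm alternative then replace the supersymmetric formalism.
\end{abstract}

\maketitle

\section{Introduction}

Attach $m$ orbitals to every vertex of a tree $\TT$. The resulting set $\TT\times\{1,\ldots,m\}$ is known as a tree-strip of width $m$. A Schr\"odinger operator on it acts on $\CC^m$-valued functions on the tree and has a matrix-valued potential. Examples are Wegner's orbital model and the Anderson model on the product of $\TT$ with a finite graph. A rooted tree has finite cone type if its subtrees of descendants fall into finitely many isomorphism classes. Sadel \cite{Sad} proved that absolutely continuous (a.c.) spectrum on such tree-strips survives weak disorder. We give a short, self-contained proof of his theorem.

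For background on localization and delocalization we refer to \cite{AW}; a.c.\ spectrum on $\mathbb Z^d$, $d\geq3$, has recently been announced in \cite{OAI1}. On regular trees with $m=1$, purely a.c.\ spectrum at weak disorder is due to Klein \cite{Kl}, who used supersymmetry. Aizenman, Sims and Warzel \cite{ASW} proved stability of the a.c.\ component by a fluctuation argument. Froese, Hasler and Spitzer \cite{FHS} found a proof based on hyperbolic geometry. Their approach was carried over to trees of finite cone type with $m=1$ by Keller, Lenz and Warzel \cite{KLW2}, and to the binary tree with $m=2$ by Froese, Halasan and Hasler \cite{FHH}. Arbitrary width was reached by extending Klein's method, first on regular trees \cite{KS} and then on trees of finite cone type \cite{Sad,Sad2}.

Several recent arguments treat the regular tree with $m=1$. Drogin and Smart \cite{DS} go beyond the free spectrum for potentials with a regular density. Jak\v{s}i\'c, Last and Warzel \cite{JLW} give a short proof that an a.c.\ component exists, and Jak\v{s}i\'c and Last \cite{JL} give a short proof of purity. Both need an absolutely continuous single-site distribution, in order to apply general structure theorems for Anderson Hamiltonians, and neither addresses continuity of the density of states. For uniformly distributed potentials, \cite[Section~2]{OAI2} obtains this continuity from coupling estimates over many generations and separate moment bounds. To our knowledge, the argument of \cite{Sad} has so far been the only proof of the theorem below, which allows any width and singular distributions.

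We keep Klein's strategy: linearize a fixed point equation at zero disorder, use that the square of the linearization is compact, and continue in the spectral parameter. The simplification comes from changing the unknown. In \cite{Kl,KS,Sad} it is a Fourier--Laplace transform of the law of the Green's matrix $G$. Matrix inversion then becomes a supersymmetric Fourier transform. This calls for norms built from determinants of differential operators, a density theorem, and Berezin integral formulas to recover the moments of $G$. We use the law of the pair $(G,-\overline G)$ itself, and test it against all holomorphic functions that are bounded by a fixed weight. Matrix inversion is now an isometry, and the entries of $G$ and $|G|^2$ are themselves test functions. The linearization is a finite sum of composition operators, so its square is compact by Montel's theorem. Its spectrum need not be computed.

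Some further ingredients are borrowed. The matrices in \eqref{eq-hatI}, and the idea of passing to a subspace of codimension one, come from \cite{Sad}. Our weight is a matrix version of the hyperbolic weight of \cite{FHS}, and Lemma~\ref{lem-weight} has scalar counterparts there and in \cite{OAI2}. Bounded holomorphic test functions occur in \cite{DS}, through the Cauchy projection. The analysis of composition operators by Montel's theorem and by Taylor expansion at a fixed point is classical; compare Ruelle's transfer operators \cite{Ru}.

\vspace{.2cm}

We now describe the model, mostly in the notation of \cite{Sad}. Let $S$ be an $s\times s$ matrix of non-negative integers. The tree $\TT^{(q)}$ is grown from a root $0_q$ of label $q$ by giving each vertex of label $p$ exactly $S_{p,r}$ children of label $r$, for $r=1,\ldots,s$. We write $l(x)$ for the label of $x$ and $S_p=\sum_rS_{p,r}$. Let $\TT$ be the disjoint union of the trees $\TT^{(q)}$ and $\Delta$ its adjacency operator. On $\ell^2(\TT,\CC^m)$ consider
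\begin{equation}
(H_\lb\psi)(x)=\sum_{y\sim x}\psi(y)+A\psi(x)+\lb V(x)\psi(x)\,,\qquad\lb\in\RR\,.
\end{equation}
Here $A$ is a real symmetric $m\times m$ matrix, and the $V(x)$ are independent, identically distributed, real symmetric $m\times m$ matrices. For every realization, $H_\lb$ is self-adjoint and the finitely supported functions form a core. After conjugating $A$ and all $V(x)$ by one orthogonal matrix, we may assume $A=\diag(a_1,\ldots,a_m)$. The matrix-valued spectral measure $\mu_x$ is the $(x,x)$ block of the spectral resolution of $H_\lb$.

For $\im z>0$ put $\Gamma_z^{(q)}=\langle0_q|(\Delta-z)^{-1}|0_q\rangle$. Let $I_{A,S}$ be the set of $E\in\RR$ such that, for all $q$ and $j$, the limit $\Gamma^{(q)}_{E-a_j}:=\lim_{\eta\downarrow0}\Gamma^{(q)}_{E-a_j+i\eta}$ exists in $\CC$ and has positive imaginary part. Let $\Jj$ be the set of upper triangular $m\times m$ matrices of non-negative integers. For $J\in\Jj$ and $E\in I_{A,S}$ define $|J|=\sum_{j\leq k}J_{jk}$ and
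\[
\theta^{(q)}_{J,E}=\prod_{j\leq k}\big[\Gamma^{(q)}_{E-a_j}\Gamma^{(q)}_{E-a_k}\big]^{J_{jk}}\,,\qquad
\blb_{J,E}=\diag\big(\theta^{(1)}_{J,E},\ldots,\theta^{(s)}_{J,E}\big)\,.
\]
The relevant set of energies is
\begin{equation}\label{eq-hatI}
\hat I_{A,S}=\big\{E\in I_{A,S}:\ \det(\blb_{J,E}\blb_{J',E}^*S-\one)\neq0\ \text{ whenever }|J|+|J'|\geq1\big\}\,.
\end{equation}

\begin{assumptions}
We use the following conditions.
\begin{enumerate}
\item[{\rm(V)}] $\E\|V(x)\|^7<\infty$.
\item[{\rm(S1)}] $S_p\geq2$ for all labels $p$.
\item[{\rm(L)}] Every tree $\TT^{(p)}$ contains a vertex whose label $r$ satisfies $S_{r,r}\geq1$.
\end{enumerate}
\end{assumptions}

\begin{theorem}\label{main}
Assume {\rm(V)} and {\rm(S1)}. Then $\{0\}\times\hat I_{A,S}$ has an open neighborhood $U\subset\RR^2$ whose sections $U_\lb=\{E:(\lb,E)\in U\}$ have the following properties.
\begin{enumerate}[{\rm(i)}]
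\item For each $\lb$, almost surely, $H_\lb$ has purely a.c.\ spectrum in $U_\lb$.
\item For each $x\in\TT$, the measure $\E(\mu_x)$ is absolutely continuous in $U_\lb$. Its density is positive semi-definite and is a continuous, even locally Lipschitz, function of $(\lb,E)\in U$. For $x=0_1,\ldots,0_s$ the density is positive definite. In particular, if $U_\lb$ is not empty, it meets the spectrum with positive probability.
\end{enumerate}
\end{theorem}

The determinant condition in \eqref{eq-hatI} is usually automatic.

\begin{theorem}\label{main1}
If {\rm(S1)} and {\rm(L)} hold, then $\hat I_{A,S}=I_{A,S}$.
\end{theorem}

\begin{remark}
\begin{enumerate}[{\rm(i)}]
\item Theorem~\ref{main} is the main theorem of \cite{Sad}. There all moments of $V(x)$ are assumed to be finite, and the density is shown to be continuous.
\item For a smaller class of matrices $S$ than in Theorem~\ref{main1}, it is shown in \cite{Sad} that $\hat I_{A,S}$ is open and dense in the interior of $I_{A,S}$. Equality of the two sets was noted in \cite{Sad2} when $S$ has a positive diagonal entry and its principal minors obey a sign condition.
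\item Suppose that $S$ is irreducible, has positive diagonal and satisfies {\rm(S1)}. By \cite{KLW}, the set $I_{0,S}$ then contains an interval. Hence so does $\hat I_{A,S}=\bigcap_j(I_{0,S}+a_j)$ if the $a_j$ are close enough to each other. This fact is not used in the proofs.
\end{enumerate}
\end{remark}

For $\im z>0$ let $G_\lb^{[x]}(z)$ be the $(x,x)$ block of $(H_\lb-z)^{-1}$, and write $|G|^2=G^*G$. As in \cite{Sad}, Theorem~\ref{main} is derived from a statement about boundary values.

\begin{theorem}\label{main2}
Assume {\rm(V)} and {\rm(S1)}. There is an open set $U\supset\{0\}\times\hat I_{A,S}$ such that, for every $x\in\TT$, both $\E\,G_\lb^{[x]}(E+i\eta)$ and $\E\,|G_\lb^{[x]}(E+i\eta)|^2$ extend continuously to $(\lb,E,\eta)\in U\times[0,\infty)$. The boundary values at $\eta=0$ are locally Lipschitz on $U$.
\end{theorem}

Section~\ref{sec-main1} contains the proof of Theorem~\ref{main1} and is independent of the rest. The test functions are introduced in Section~\ref{sec-ban} and the fixed point equation in Section~\ref{sec-fxp}. We invert its linearization in Section~\ref{sec-lin}, and prove Theorems~\ref{main2} and~\ref{main} in Section~\ref{sec-proofs}.

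\section{Proof of Theorem~\ref{main1}}\label{sec-main1}

Let $E\in I_{A,S}$ and $n=|J|+|J'|\geq1$. The diagonal entries of $\blb_{J,E}\blb^*_{J',E}$ have the form $\vartheta_p=\prod_{i=1}^{2n}\gamma_{i,p}$, where each vector $(\gamma_{i,p})_p$ is one of the vectors $(\Gamma^{(p)}_{E-a_j})_p$ or its complex conjugate. Taking imaginary parts in the free recursion
$-1/\Gamma^{(p)}_{E-a_j}=E-a_j+\sum_qS_{p,q}\Gamma^{(q)}_{E-a_j}$ shows that the positive numbers
\[
\pi_i(p,q)=|\gamma_{i,p}|^2\,\frac{\im\gamma_{i,q}}{\im\gamma_{i,p}}
\qquad\text{satisfy}\qquad\sum_qS_{p,q}\,\pi_i(p,q)=1\,.
\]
By (S1), $\pi_i(p,q)<1$ whenever $S_{p,q}\geq1$. Put $y_p=\prod_i|\im\gamma_{i,p}|^{1/2}$. By the Cauchy--Schwarz inequality,
\[
|\vartheta_p|\sum_qS_{p,q}\frac{y_q}{y_p}=\sum_qS_{p,q}\prod_{i=1}^{2n}\pi_i(p,q)^{1/2}
\leq\sum_qS_{p,q}\sqrt{\pi_1(p,q)\pi_2(p,q)}\leq1\,,
\]
and the first inequality is strict if $n\geq2$.

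Suppose that $v\neq0$ solves $v_p=\vartheta_p\sum_qS_{p,q}v_q$ for all $p$. Normalize it so that $\max_q|v_q|/y_q=1$. If $|v_p|=y_p$, then
\[
y_p=|v_p|\leq|\vartheta_p|\sum_qS_{p,q}|v_q|\leq|\vartheta_p|\sum_qS_{p,q}y_q\leq y_p\,,
\]
so equality holds throughout. Thus $n=1$, and every $q$ with $S_{p,q}\geq1$ satisfies $|v_q|=y_q$ and $\vartheta_pv_q/v_p>0$. Passing from parents to children and using (L), we reach a label $r$ with $|v_r|=y_r$ and $S_{r,r}\geq1$. Therefore $\vartheta_r>0$. But for $n=1$ the number $\vartheta_r$ is a product of two factors which both lie in the open upper half plane or both in the open lower one. Such a product is never positive. \qed

\section{A Banach space of holomorphic functions}\label{sec-ban}

For a square matrix $Z$ let $\im Z=(Z-Z^*)/2i$. Matrices carry the operator norm. Since $\|\psi\|\,\|Z\psi\|\geq\im\langle\psi,Z\psi\rangle$, we have
\begin{equation}\label{eq-inv}
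\im Z\geq c>0\quad\Longrightarrow\quad\|Z^{-1}\|\leq1/c\,.
\end{equation}
Let $\WW$ be the complex vector space of block diagonal matrices $Z=Z^+\oplus Z^-$, with $Z^\pm$ complex symmetric $m\times m$ matrices. The set $\HH=\{Z\in\WW:\im Z>0\}$ is open and convex. It is invariant under $Z\mapsto-Z^{-1}$, because $\im(-Z^{-1})=Z^{-1}(\im Z)(Z^*)^{-1}$. For $Z\in\HH$ define
\[
u(Z)=\|(\im Z)^{-1}\|\,,\qquad\rho(Z)=\max\{u(Z),u(-Z^{-1})\}\,,\qquad w(Z)=\rho(Z)^3\,.
\]
These functions are continuous, and $\rho(-Z^{-1})=\rho(Z)$. By \eqref{eq-inv}, both $\|Z\|$ and $\|Z^{-1}\|$ are at most $\rho(Z)$, so $\rho\geq1$. Moreover,
\begin{equation}\label{eq-u}
\im Z\geq1/\rho(Z)\,,\qquad u(-Z^{-1})=\|(\im Z)^{-1/2}Z\|^2\,.
\end{equation}

\begin{lemma}\label{lem-weight}
Let $Z_1,\ldots,Z_K\in\HH$, $a=\min_i\rho(Z_i)$ and $b=\max_i\rho(Z_i)$. If $B\in\WW$ and $\im B\geq-1/(2a)$, then $Z=B+\sum_iZ_i$ lies in $\HH$ and $\rho(Z)\leq2(K+\|B\|)^2\,b$.
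\end{lemma}

\begin{proof}
Write $Y=\im Z$ and $Y_i=\im Z_i$. From $\sum_iY_i\geq1/a$ we get $Y\geq\frac12\sum_iY_i$. Hence $Y^{-1}\leq2Y_i^{-1}$ for every $i$. This gives $u(Z)\leq2b$ and, by \eqref{eq-u},
\[
u(-Z^{-1})^{1/2}\leq\|Y^{-1/2}\|\,\|B\|+\sqrt2\sum_i\|Y_i^{-1/2}Z_i\|\leq\sqrt{2b}\,(\|B\|+K)\,.\qedhere
\]
\end{proof}

Let $X$ be the Banach space of holomorphic functions $f:\HH\to\CC$ with $\|f\|:=\sup|f|/w<\infty$. We only consider signed measures $\sigma$ on $\HH$ with $\int w\,d|\sigma|<\infty$, and give them the dual seminorm
\[
\|\sigma\|=\sup_{f\in X,\ \|f\|\leq1}\Big|\int f\,d\sigma\Big|\,.
\]
Point masses satisfy $\|\delta_Z\|\leq w(Z)$. By Cauchy's estimate the unit ball of $X$ is locally equicontinuous, so $Z\mapsto\delta_Z$ is continuous in this seminorm.

For a holomorphic function $F$ on $\HH^K$ we write
\[
\|F\|=\sup\frac{|F(Z_1,\ldots,Z_K)|}{w(Z_1)\cdots w(Z_K)}\,,\qquad
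[F;\sigma_1,\ldots,\sigma_K]=\int F\,d\sigma_1(Z_1)\cdots d\sigma_K(Z_K)\,.
\]

\begin{lemma}\label{lem-prod}
If $\|F\|<\infty$, then $\big|[F;\sigma_1,\ldots,\sigma_K]\big|\leq\|F\|\,\|\sigma_1\|\cdots\|\sigma_K\|$.
\end{lemma}

\begin{proof}
The function $\int F\,d\sigma_1(Z_1)$ is holomorphic in $Z_2,\ldots,Z_K$, as the integrand is locally uniformly dominated by a multiple of $w(Z_1)$. By the definition of $\|\sigma_1\|$ its norm is at most $\|F\|\,\|\sigma_1\|$. Now use induction on $K$.
\end{proof}

\section{The fixed point equation}\label{sec-fxp}

From now on we assume (V) and (S1), and we fix $E_0\in\hat I_{A,S}$. The parameters are collected in $t=(\lb,z)$, with $|t-t'|=|\lb-\lb'|+|z-z'|$. Put
\[
t_0=(0,E_0)\,,\qquad P=\{t:\im z\geq0,\ |t-t_0|\leq1\}\,,\qquad P_+=\{t\in P:\im z>0\}\,.
\]
Constants $C$ depend only on $A$, $S$, $E_0$ and the law of $V(x)$.

For $t\in P_+$ and $x\in\TT$, restrict $H_\lb$ to $x$ and its descendants, and let $G_t(x)$ be the $(x,x)$ block of the resolvent of this restriction at $z$. It is a symmetric matrix with positive definite imaginary part and norm at most $1/\im z$. Hence
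\[
\hG_t(x):=G_t(x)\oplus\big(-\overline{G_t(x)}\,\big)\in\HH\,.
\]
The second block makes $|G|^2=\overline G\,G$ a holomorphic function of $\hG$. The Schur complement formula and its complex conjugate combine to
\begin{equation}\label{eq-rec}
\hG_t(x)=-\Big(B_t(V(x))+\sum_{y\text{ child of }x}\hG_t(y)\Big)^{-1},
\end{equation}
where $B_t(V)=(z-A-\lb V)\oplus(-\bar z+A+\lb V)$. The terms in the bracket are independent. The law of $\hG_t(x)$ depends only on $t$ and on $q=l(x)$, and we call it $\alpha_t^{(q)}$.

By the definition of $I_{A,S}$, the non-random matrices $\hG_{(0,E_0+i\eta)}(0_q)$ converge as $\eta\downarrow0$ to
\[
\hGa_q=\diag\big(\Gamma^{(q)}_{E_0-a_j}\big)_{j}\oplus\diag\Big(-\overline{\Gamma^{(q)}_{E_0-a_j}}\,\Big)_{j}\in\HH\,.
\]
We define $\alpha_{t_0}^{(q)}=\delta_{\hGa_q}$. The matrix $B_0:=B_{t_0}(V)$ is real and does not depend on $V$, and in the limit \eqref{eq-rec} becomes
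\begin{equation}\label{eq-free}
\hGa_p=-\Big(B_0+\sum_qS_{p,q}\hGa_q\Big)^{-1}.
\end{equation}

\begin{lemma}\label{lem-cont}
For each $q$, the measure $\alpha_t^{(q)}$ integrates $w$ and depends continuously on $t\in P_+$ in the seminorm $\|\cdot\|$. Moreover, $\|\alpha^{(q)}_{(0,E_0+i\eta)}-\alpha_{t_0}^{(q)}\|\to0$ as $\eta\downarrow0$.
\end{lemma}

\begin{proof}
For every realization and every finitely supported $\psi$,
\[
\big[(H_{\lb'}-z')^{-1}-(H_\lb-z)^{-1}\big](H_\lb-z)\psi=(H_{\lb'}-z')^{-1}\big[(\lb-\lb')V+z'-z\big]\psi\,.
\]
The vectors $(H_\lb-z)\psi$ are dense, so the resolvent is strongly continuous in $(\lb,z)$ for $\im z>0$. In particular $\hG_t(0_q)$ is continuous on $P_+$.

Let $Z$ be the bracket in \eqref{eq-rec} for $x=0_q$, and let $\eta=\im z$. Then $\im Z\geq\eta$ and $\|Z\|\leq C(1+\|V(0_q)\|)/\eta$. By \eqref{eq-u},
\[
w(\hG_t(0_q))=w(Z)\leq\eta^{-3}\max\{1,\|Z\|^6\}\leq C\eta^{-9}(1+\|V(0_q)\|)^6\,.
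\]
Dominated convergence now gives
$\|\alpha_{t'}^{(q)}-\alpha_t^{(q)}\|\leq\E\,\|\delta_{\hG_{t'}(0_q)}-\delta_{\hG_t(0_q)}\|\to0$ as $t'\to t$ in $P_+$. The last claim follows from the continuity of $Z\mapsto\delta_Z$.
\end{proof}

Fix a label $p$, put $K=S_p$, and let $q_1,\ldots,q_K$ be the labels of the children of $0_p$. For $f\in X$ and $t\in P$ define a function on $\HH^K$ by
\[
(M_tf)(Z_1,\ldots,Z_K)=\E\,f\Big(-\big(B_t(V)+Z_1+\cdots+Z_K\big)^{-1}\Big)\,,
\]
where $V$ is distributed like $V(x)$. By \eqref{eq-rec} and \eqref{eq-free}, the laws satisfy the fixed point equation
\begin{equation}\label{eq-fxp}
\int f\,d\alpha_t^{(p)}=\big[M_tf;\alpha_t^{(q_1)},\ldots,\alpha_t^{(q_K)}\big]\,,\qquad t\in P_+\cup\{t_0\}\,.
\end{equation}

\begin{lemma}\label{lem-M}
For $f\in X$ and $t,t'\in P$, the function $M_tf$ is holomorphic, and
\[
\|M_tf\|\leq C\|f\|\,,\qquad\|M_tf-M_{t'}f\|\leq C\,|t-t'|\,\|f\|\,.
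\]
\end{lemma}

\begin{proof}
Let $\|f\|\leq1$ and $g(Z)=f(-Z^{-1})$. Then $g$ is holomorphic and $|g|\leq w$. Let $\Sigma=\sum_iZ_i$, and take $a,b$ as in Lemma~\ref{lem-weight}. For $B,D\in\WW$ with $\im B\geq0$ and $\|D\|\leq1/(2a)$, that lemma gives
\[
|g(B+D+\Sigma)|\leq8(K+1+\|B\|)^6\,b^3\,.
\]
By Cauchy's estimate, the derivative of $g$ at $B+\Sigma$ has norm at most $16(K+1+\|B\|)^6\,ab^3$. Since $K\geq2$ and $\rho\geq1$, we have $b^3\leq ab^3\leq\prod_iw(Z_i)$. We apply these bounds on the segment from $B_t(V)$ to $B_{t'}(V)$. It has length at most $(1+\|V\|)|t-t'|$, and on it $\im B\geq0$ and $\|B\|\leq C(1+\|V\|)$. Taking expectations and using (V) gives both estimates. Holomorphy follows from locally uniform domination.
\end{proof}

\section{The linearized equation}\label{sec-lin}

Let $S_{p,q}\geq1$. In the recursion at $t_0$ for a vertex of label $p$, let one child of label $q$ vary and keep the others at their free values. This defines a map $\varphi_{p,q}:\HH\to\HH$,
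\[
\varphi_{p,q}(Z)=-(Q_{p,q}+Z)^{-1}\,,\qquad Q_{p,q}=B_0+\sum_rS_{p,r}\hGa_r-\hGa_q\,.
\]
By (S1) at least one other child is present, so there is $c>0$ with $\im Q_{p,q}\geq c$ for all such $p,q$. By \eqref{eq-free},
\begin{equation}\label{eq-taylor}
\varphi_{p,q}(\hGa_q+D)=(\hGa_p^{-1}-D)^{-1}=\hGa_p+\hGa_pD\hGa_p+O(\|D\|^2)\,.
\end{equation}
Let $\Xx$ be the Banach space of all $f=(f_1,\ldots,f_s)\in X^s$ with $f_q(\hGa_q)=0$ for every $q$, normed by $\max_q\|f_q\|$. Define
\[
(Lf)_q=\sum_{p}S_{p,q}\;f_p\circ\varphi_{p,q}\,,
\]
where terms with $S_{p,q}=0$ are omitted. The function $f_p\circ\varphi_{p,q}$ is $M_{t_0}f_p$ with all variables but one frozen. So $L$ is a bounded operator on $\Xx$, by Lemma~\ref{lem-M} and \eqref{eq-taylor}.

\begin{prop}\label{prop-L}
The operator $\one-L$ has a bounded inverse on $\Xx$.
\end{prop}

\begin{proof}
By \eqref{eq-inv}, $\|\varphi_{q,r}(Z)\|\leq1/c$ for all $Z\in\HH$. Hence $Q_{p,q}+\varphi_{q,r}(Z)$ is bounded and has imaginary part at least $c$. Therefore $\varphi_{p,q}\circ\varphi_{q,r}$ maps all of $\HH$ into a compact subset of $\HH$. By Montel's theorem, a bounded sequence $f^{(n)}$ in $\Xx$ has a locally uniformly convergent subsequence. Along it, $L^2f^{(n)}$ converges uniformly on $\HH$, hence in $\Xx$. Thus $L^2$ is compact.

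It follows that, for $0\leq\tau\leq1$, the operator $\one+\tau L$ inverts $\one-\tau L$ modulo compact operators. So all $\one-\tau L$ are Fredholm, and their index is that of $\one$, namely zero. It remains to show that $\one-L$ is injective.

Suppose that $Lf=f\neq0$. Expand each $f_q(\hGa_q+D)$ into homogeneous polynomials in $D$. Since $\HH$ is connected, one of these polynomials is non-zero. Let $n$ be the lowest degree in which this happens for some $q$, and let $T_q$ be the term of degree $n$ of $f_q$. We have $n\geq1$ because $f\in\Xx$. By \eqref{eq-taylor}, the terms of degree $n$ in $f=Lf$ read
\[
T_q(D)=\sum_pS_{p,q}\,T_p(\hGa_pD\hGa_p)\,.
\]
For $J,J'\in\Jj$ with $|J|+|J'|=n$, let $v_q$ be the coefficient in $T_q$ of the monomial
$\prod_{j\leq k}(D^+_{jk})^{J_{jk}}(D^-_{jk})^{J'_{jk}}$. As $\hGa_p$ is diagonal, the substitution $D\mapsto\hGa_pD\hGa_p$ multiplies this monomial by $\theta^{(p)}_{J,E_0}\overline{\theta^{(p)}_{J',E_0}}$. The row vector $v=(v_q)$ therefore satisfies $v=v\,\blb_{J,E_0}\blb^*_{J',E_0}S$, and $v=0$ by \eqref{eq-hatI}. So all $T_q$ vanish, a contradiction.
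\end{proof}

\section{Proof of the main theorems}\label{sec-proofs}

Write $\alpha_t=(\alpha_t^{(q)})_q$. For such vectors of measures put $\|\beta\|=\max_q\|\beta^{(q)}\|$ and $\langle\beta,f\rangle=\sum_q\int f_q\,d\beta^{(q)}$.

\begin{prop}\label{prop-lip}
There is $r\in(0,1)$ such that on $N=\{t\in P_+:|t-t_0|<r\}$ we have $\|\alpha_t\|\leq C$ and $\|\alpha_t-\alpha_{t'}\|\leq C|t-t'|$.
\end{prop}

\begin{proof}
Put $h(t)=\|\alpha_t-\alpha_{t_0}\|$. Let $0<\ve\leq1$, and suppose first that $t,t'\in P_+\cup\{t_0\}$ satisfy
\begin{equation}\label{eq-small}
|t-t_0|,\ |t'-t_0|,\ h(t),\ h(t')\ \leq\ \ve\,.
\end{equation}
Then $\|\alpha_t\|,\|\alpha_{t'}\|\leq C$. Let $\beta=\alpha_t-\alpha_{t'}$ and $f\in\Xx$. Subtracting the equations \eqref{eq-fxp} for $t$ and $t'$ gives
\begin{align*}
\int f_p\,d\beta^{(p)}={}&\big[M_tf_p-M_{t'}f_p;\alpha_t^{(q_1)},\ldots,\alpha_t^{(q_K)}\big]\\
&+\sum_{i=1}^K\big[M_{t'}f_p;\alpha_{t'}^{(q_1)},\ldots,\alpha_{t'}^{(q_{i-1})},\beta^{(q_i)},\alpha_t^{(q_{i+1})},\ldots,\alpha_t^{(q_K)}\big]\,.
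\end{align*}
By Lemmas~\ref{lem-prod} and~\ref{lem-M}, the first term is at most $C|t-t'|\,\|f\|$ in modulus. In the $i$-th summand replace $M_{t'}$ by $M_{t_0}$, and then each measure $\alpha_t^{(q_j)}$ or $\alpha_{t'}^{(q_j)}$ by $\alpha^{(q_j)}_{t_0}$, one at a time. By the same lemmas and \eqref{eq-small}, each replacement costs at most $C\ve\|\beta\|\,\|f\|$. What remains is $\int f_p\circ\varphi_{p,q_i}\,d\beta^{(q_i)}$, and the sum of these integrals over $i$ and $p$ is $\langle\beta,Lf\rangle$. Hence
\begin{equation}\label{eq-key}
|\langle\beta,(\one-L)f\rangle|\leq C\big(|t-t'|+\ve\|\beta\|\big)\|f\|\,.
\end{equation}

Take a label $q$ and $g\in X$ with $\|g\|\leq1$. By Proposition~\ref{prop-L} there is $f\in\Xx$ with $\|f\|\leq C$ such that $(\one-L)f$ has $q$-th component $g-g(\hGa_q)$ and all other components zero. Since $\beta^{(q)}$ has total mass zero, the left side of \eqref{eq-key} equals $|\int g\,d\beta^{(q)}|$. We obtain $\|\beta\|\leq C_0(|t-t'|+\ve\|\beta\|)$, with $C_0\geq1$ independent of $\ve$. Fix $\ve=1/(2C_0)$. Then
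\begin{equation}\label{eq-lip}
\|\alpha_t-\alpha_{t'}\|\leq2C_0|t-t'|\qquad\text{whenever \eqref{eq-small} holds.}
\end{equation}

Now let $r=\ve/(4C_0)$. If $t\in N$ and $h(t)\leq\ve$, then \eqref{eq-lip} with $t'=t_0$ gives $h(t)<\ve/2$. So $h$ omits the value $\ve$ on the convex set $N$. By Lemma~\ref{lem-cont}, $h$ is continuous on $N$ and takes arbitrarily small values there. Hence $h<\ve$ on all of $N$, and \eqref{eq-small} holds for all $t,t'\in N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Fix $x\in\TT$. Let $\Lambda$ be the path from the root to $x$, endpoints included, and let $H_{\lb,\Lambda}$ be the restriction of $H_\lb$ to $\Lambda$. Let $\Nn$ be the set of vertices outside $\Lambda$ whose parent lies in $\Lambda$. For $(Z_y)_{y\in\Nn}\in\HH^{\Nn}$, let $\Sigma^\pm$ be the block diagonal operator on $\ell^2(\Lambda,\CC^m)$ whose block at $v$ is the sum of the $Z_y^\pm$ over the children $y\in\Nn$ of $v$. By (S1) none of these sums is empty. Hence $\im\Sigma^\pm\geq1/b$, where $b=\max_y\rho(Z_y)$. Let $R_t^+$ and $R_t^-$ be the $(x,x)$ blocks of
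\[
-(z-H_{\lb,\Lambda}+\Sigma^+)^{-1}\qquad\text{and}\qquad-(-\bar z+H_{\lb,\Lambda}+\Sigma^-)^{-1}\,.
\]
They are holomorphic in $(Z_y)$. By \eqref{eq-inv} and the resolvent identity,
\[
\|R_t^\pm\|\leq b\,,\qquad\|R_t^\pm-R_{t'}^\pm\|\leq b^2\Big(1+\max_{v\in\Lambda}\|V(v)\|\Big)|t-t'|\,.
\]
Let $F_t$ be an entry of $R_t^+$ or of $-R_t^-R_t^+$, averaged over $(V(v))_{v\in\Lambda}$. Since $1\leq b^3\leq\prod_yw(Z_y)$, we have $\|F_t\|\leq1$ and $\|F_t-F_{t'}\|\leq C|\Lambda|\,|t-t'|$.

For $Z_y=\hG_t(y)$, the Schur complement formula gives $R_t^+=G_\lb^{[x]}(z)$ and $R_t^-=-G_\lb^{[x]}(z)^*$. The matrices $\hG_t(y)$, $y\in\Nn$, are independent of each other and of the potential on $\Lambda$. So the corresponding entry of $\E\,G_\lb^{[x]}(z)$ or $\E\,|G_\lb^{[x]}(z)|^2$ equals
\[
\big[F_t;(\alpha_t^{(l(y))})_{y\in\Nn}\big]\,.
\]
By Lemma~\ref{lem-prod} and Proposition~\ref{prop-lip}, this is a Lipschitz function of $t\in N$. It therefore has a Lipschitz extension to the closure of $N$.

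The radius $r=r(E_0)$ does not depend on $x$. Let $U$ be the union, over $E_0\in\hat I_{A,S}$, of the sets $\{(\lb,E):|\lb|+|E-E_0|<r(E_0)\}$. The extensions agree on overlaps, since they are limits of the same functions. Continuity at points with $\eta>0$ follows from the strong continuity of the resolvent, shown in the proof of Lemma~\ref{lem-cont}, and the bound $\|G_\lb^{[x]}(E+i\eta)\|\leq1/\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $U$ from Theorem~\ref{main2}. The function $\E\,G^{[x]}_\lb$ is the Stieltjes transform of $\E(\mu_x)$, and it converges locally uniformly on $U_\lb$ as $\eta\downarrow0$. Hence $\E(\mu_x)$ has the density $\pi^{-1}\im\E\,G_\lb^{[x]}(E+i0)\geq0$ in $U_\lb$, and this is locally Lipschitz on $U$. For $x=0_q$, $\lb=0$ and $E\in\hat I_{A,S}$, the density is $\pi^{-1}\diag(\im\Gamma^{(q)}_{E-a_j})_j>0$. Replacing $U$ by the open subset on which the densities at all $s$ roots are positive definite, we obtain (ii).

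For (i) we use Klein's criterion \cite{Kl}, and include the argument. Let $I$ be an open interval with compact closure in $U_\lb$. By Fatou's lemma and Theorem~\ref{main2},
\[
\E\,\liminf_{n\to\infty}\int_I\Tr|G_\lb^{[x]}(E+i/n)|^2\,dE\leq\liminf_{n\to\infty}\int_I\Tr\E\,|G_\lb^{[x]}(E+i/n)|^2\,dE<\infty\,.
\]
So, almost surely, the functions $\pi^{-1}\im\Tr G_\lb^{[x]}(\,\cdot+i/n)$ are bounded in $L^2(I)$ along a subsequence. As measures they converge weakly to $\Tr\mu_x$, which therefore has an $L^2$ density on $I$. Countably many such intervals cover $U_\lb$, and $\TT$ is countable. Thus, almost surely, all $\mu_x$ are absolutely continuous in $U_\lb$. Since the vectors supported at single vertices span a dense subspace, (i) follows.
\end{proof}

\end{document}
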